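\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\mathit{Khr}}
\newcommand{\FI}{\mathit{FI}}
\newcommand{\FIb}{\overline{\mathit{FI}}{}}
\newcommand{\cU}{\mathcal{U}}

\title{Knot homology groups and the three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Two predictions about the trefoil}

Given a knot $K$ in $S^{3}$ and an integer $N\ge 2$, let $R_{N}(K)$ be the space of homomorphisms from the knot group to $U(N)$ that send meridians to reflections, that is, to conjugates of $\mathrm{diag}(-1,1,\dots,1)$. For the trefoil this space has two components, one a copy of $\CP^{N-1}$ and the other a copy of its unit tangent bundle. Therefore
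\[
   \dim H_{*}\bigl(R_{N}(\mathrm{trefoil});\Q\bigr)=3N-2 .
\]
When $N=2$ this number is $4$, the rank of the Khovanov homology of the trefoil.

In \cite{KM1}, Kronheimer and Mrowka built a Floer homology group $\FI^{N}_{*}(K)$ from singular instantons on the pair $(S^{3}\# T^{3},K)$. The $3$-torus is there to remove reducible connections. The critical set of the Chern--Simons functional consists of $N$ copies of $R_{N}(K)$, permuted by a symmetry $s$ of order $N$, and dividing the complex by $s$ gives a second group, $\FIb^{N}_{*}(K)$. The superscript is dropped when $N=2$. Their paper contains one question and one conjecture about the values of these groups.
\begin{itemize}
\item[(A)] \cite[Question 1.2]{KM1}. Is $\FI_{*}(K)$ isomorphic to $\Kh(K)\oplus\Kh(K)$ for every alternating knot?
\item[(B)] \cite[section 4.2]{KM1}. For the trefoil, $\FIb^{N}_{*}(K)$ should be isomorphic to $H_{*}(R_{N}(K))$.
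\end{itemize}
Both would hold for the trefoil if the $3$-torus did nothing except supply a framing. However, $\R\times T^{3}$ carries instantons of action $1/N$, and they contribute to the differential. We shall show that, as a result, (A) fails for every non-trivial knot and (B) fails for every $N\ge3$.

\subsection{Summary of results}

\paragraph{Rank two.}
Over $\Q$, the group $\FI_{*}(K)$ is the sum of the two eigenspaces of $s$. The invariant part is $\FIb_{*}(K;\Q)$. The anti-invariant part turns out to be insensitive to knotting.

\begin{theorem}\label{thm:two}
For a link $K$ in any closed, connected, oriented $3$-manifold $Y$, the dimension of the $(-1)$-eigenspace of $s$ on $\FI_{*}(Y,K;\Q)$ is unchanged by crossing changes in $K$. If $Y=S^{3}$ and $K$ has $m\ge 1$ components, then
\[
     \FI_{*}(K;\Q)\cong \FIb_{*}(K;\Q)\oplus\Q^{2^{m}} .
\]
\end{theorem}

For the trefoil, for instance, $\FI_{*}$ has rank $6$, where (A) predicts $8$.

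\begin{corollary}\label{cor:never}
The unknot is the only knot for which $\FI_{*}(K)\cong\Kh(K)\oplus\Kh(K)$.
\end{corollary}

The version of (A) for the quotient group is true. This needs only a short addition to what is in the literature.

\begin{proposition}\label{prop:alt}
If $K$ is an alternating knot, then $\FIb_{*}(K)\cong\Kh(K)$ as abelian groups.
\end{proposition}

\paragraph{Higher rank.}
For $N=2$, the quotient group escapes because the instantons on the $3$-torus have the same action as the smallest bubbles on the knot, and the two contributions cancel. For $N\ge3$ the instantons on the $3$-torus have smaller action, and there is nothing to cancel them.

\begin{theorem}\label{thm:N}
Let $N\ge3$ and let $K$ be a non-trivial two-bridge knot. Then
\[
      \dim\FIb^{N}_{*}(K;\Q)\le \dim H_{*}(R_{N}(K);\Q)-2 .
\]
In particular, for the trefoil the rank of $\FIb^{N}_{*}$ is at most $3N-4$.
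\end{theorem}

\paragraph{The common mechanism.}
Let $a_{2}$ be the $4$-dimensional characteristic class of the universal bundle at a point. A calculation on the $4$-torus shows that $a_{2}$ acts on Floer homology as a \emph{non-zero} multiple of $s$. On the other hand, the knot imposes relations between $a_{2}$ and a $2$-dimensional class. Both theorems come from comparing these two facts.

\subsection{Discussion}

The problem behind (B) is to determine $\FIb^{N}_{*}(K)$ for all knots and to understand how it varies with $N$. This paper does not solve that problem, and its results are narrower in scope than those of \cite{KM1}. The calculations of Mari\~no and Moore \cite{MM} suggest that the homology of the unknot is governed by a Chebyshev polynomial. One would then expect $\FIb^{N}_{*}(K;\C)$ to split, with a copy of the rank-two theory for each double root and a one-dimensional summand for each simple root. None of this is proved here.

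Several ingredients are due to others. The quadratic relation \eqref{eq:quadratic} below comes from \cite{K1,KM3}, and \cite{KM3} also observes that the two eigenspaces of an involution like $s$ differ by a twisting of the coefficients. Our proof of Theorem~\ref{thm:two} is an instanton counterpart of Lee's theorem \cite{Lee}, modeled on the proof by Bar-Natan and Morrison \cite{BNM}. That point classes enter the differential of a connected sum is familiar in rank two from \cite{Fukaya,Don}.

Theorem~\ref{thm:N} will not surprise experts. The introduction to Wang's paper \cite{Wang} indicates that the agreement with $H_{*}(R_{N}(K))$ was already in doubt. In characteristic two, Kronheimer and Mrowka compare their $\SU(3)$ theory with a \emph{deformed} Khovanov--Rozansky homology \cite[section 11]{KM4}. We know of no earlier proof for general $N$.

\section{Point classes and the 3-torus}

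\subsection{Notation and background}\label{sec:notation}

Write $T^{3}=S^{1}\times T^{2}$ and $T=\{1\}\times T^{2}$. Let $\delta$ be the line bundle on $Y\#T^{3}$ with $c_{1}(\delta)$ dual to $S^{1}\times\{\mathrm{point}\}$. We use $U(N)$ connections with fixed determinant $\delta$, singular along $K$, whose limiting holonomy is a scalar multiple of a reflection. They are taken modulo gauge transformations of determinant one. The projection to $S^{1}$ defines an automorphism $g$ of $\delta$, and $s$ is the symmetry that $g$ induces. Equivalently, $s$ acts on Floer homology as the product cobordism whose determinant is identified with $\delta$ at one end by means of $g$.

We normalize the action $\kappa$ so that the standard instanton on $S^{4}$ has $\kappa=1$. The following facts are in \cite[sections 2.5, 2.7 and 4.1]{KM1}; see also \cite{K2}.
\begin{itemize}
\item[(i)] There are $N$ flat connections on $T^{3}$. They are irreducible and non-degenerate, and $s$ permutes them cyclically. A path between two of them has action in $\frac1N\Z$.
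\item[(ii)] A closed loop of connections on $(S^{3},K)$ has action in $\frac12\Z$.
\item[(iii)] In the quotient by $s$, the spectral flow around a loop of action $\kappa$ is $4N\kappa$.
\item[(iv)] Every bubble has action at least $1/2$, and at least $1$ if it is off the singular set.
\end{itemize}

For a point $y$ off the singular set, let $\mathbb{E}_{y}$ be the universal $\PU(N)$ bundle at $y$. Write $a_{j}$, for $2\le j\le N$, for the rational Chern classes of $\mathbb{E}_{y}\otimes(\det\mathbb{E}_{y})^{-1/N}$. They do not depend on $y$. When $N=2$ we have $a_{2}=-p_{1}/4$.

We use the usual analytic package without further comment: transversality, compactness, gluing along non-degenerate irreducible flat connections, and the action of cohomology classes by cap product \cite{Don,KM1,K2,DX}.

\subsection{A calculation on the 4-torus}

Let $D=T^{2}\times D^{2}$, with a cylindrical end attached, and with determinant pulled back from a line bundle of degree one on $T^{2}$. Let $M_{k}$ be the moduli space of instantons of action $k/N$ on $D$. Its dimension is $4k$, and by (i) every finite action has this form. The space $M_{0}$ is one regular flat connection, with limit $\alpha_{0}$ on $\partial D=T^{3}$. The instantons in $M_{1}$ have as their limit an adjacent flat connection $\alpha_{1}$. Define
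\[
      c=\bigl\langle a_{2},[M_{1}]\bigr\rangle\in\Q ,
\]
by cutting down with a generic representative of $a_{2}$ at a point of $D$. The count is finite, because such a representative misses the flat connection.

\begin{lemma}\label{lem:c}
The number $c$ is non-zero, for every $N\ge2$.
\end{lemma}

\begin{proof}
Let $X=E_{1}\times E_{2}$ be a product of elliptic curves. Let $E$ be the $U(N)$ bundle with $c_{1}=[E_{1}]+[E_{2}]$ and $c_{2}=1$. Its action is
\[
     \kappa=c_{2}-\frac{N-1}{2N}\,c_{1}^{2}=\frac1N ,
\]
so its moduli space $M$ has formal dimension $4$. A neighborhood of $\{\mathrm{point}\}\times E_{2}$ is a copy of $D$. Stretching the neck along $\partial D$ shows that the Donaldson invariant $\langle a_{2},[M]\rangle$ is an integer multiple of $c$. It is therefore enough to show that this invariant is non-zero.

Give $X$ the flat K\"ahler metric in the class $H=[E_{1}]+N[E_{2}]$. Since $c_{1}\cdot H=N+1$ is prime to $N$, there are no reducible solutions. The moduli space is compact because $\kappa<1$. It is regular because, on a flat torus, the cokernel of $d^{+}_{A}$ consists of parallel sections.

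We check that $M$ is non-empty. The Mukai vector of $E$ is $(N,c_{1},0)$, which is primitive and has square $2$. By Yoshioka's existence theorem for primitive Mukai vectors of positive square \cite[Theorem 0.1]{Yoshioka}, there is a stable sheaf with this vector. It is slope-stable, by coprimality. It is locally free, for otherwise its double dual would be a stable bundle of negative action. Donaldson's theorem \cite{Don85} now provides an instanton.

The group $X$ acts by translations. At an instanton $A$, a constant vector field $v$ gives the tangent vector $\iota_{v}F_{A}$, which lies in the kernel of $d_{A}^{*}\oplus d_{A}^{+}$. Here $F_{A}$ is the trace-free curvature. This vector is non-zero if $v\neq0$, because a non-zero anti-self-dual $2$-form is non-degenerate. So every component of $M$ is an orbit, finitely covered by a finite cover $X'$ of $X$.

Since $F_{A}$ has type $(1,1)$, the map $v\mapsto\iota_{v}F_{A}$ respects the complex structures up to sign. The covering therefore respects the complex orientations. Up to one overall sign, the complex orientation of $M$ is the orientation used to define the invariant \cite{K2}.

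Finally, the fiber at $y$ of the translate of $E$ by $v$ is the fiber of $E$ at $y+v$. The pull-back of $\mathbb{E}_{y}$ to $X'$ is thus isomorphic to the pull-back of the projective bundle of $E$, and $a_{2}$ evaluates on $X'$ as a positive multiple of $\kappa$. All components of $M$ contribute with the same sign, and the invariant is non-zero.
\end{proof}

\subsection{The point class on a connected sum}

\begin{proposition}\label{prop:point}
After possibly replacing $s$ by its inverse and $c$ by $-c$, we have $a_{2}=c\,s$ as operators on $\FI^{N}_{*}(Y,K;\Q)$, for all $(Y,K)$.
\end{proposition}

\begin{proof}
A neighborhood of $\{0\}\times T$ in the cylinder $\R\times(Y\#T^{3})$ is a copy of $D$, disjoint from $\R\times K$. Represent $a_{2}$ at a point of $D$ and stretch the neck along $\partial D$. In the limit, the moduli space on $D$ must have dimension $4$, so $D$ contributes the relative invariant $c\,\alpha_{1}$.

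Now change the determinant inside $D$ by the line bundle dual to $\pm T$, which is trivialized on the end. For the appropriate sign, the new bundle on $D$ carries a single regular flat connection, with limit $\alpha_{1}$. Its relative invariant, with no insertion, is $\pm\alpha_{1}$. The gluing theorem identifies $a_{2}$ with $\pm c$ times the map induced by the cylinder with this new determinant. That map is $s^{\pm1}$, because $T$ is dual to the class of $g$. The signs are determined on $D$, so they do not depend on $(Y,K)$.
\end{proof}

\section{The case of rank two}

In this section $N=2$. By Lemma~\ref{lem:c} and Proposition~\ref{prop:point}, the operator $a_{2}$ is diagonalizable, and its eigenspaces are those of $s$.

\subsection{Operators and the skein triangle}

We need three known results.

First, the excision theorem \cite[Theorem 5.6]{KM2} gives an isomorphism
\begin{equation}\label{eq:excision}
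     \FIb_{*}(K)\cong I^{\sharp}(K)
\end{equation}
over $\Z$. One cuts along tori around the two components of the Hopf link that is used to define $I^{\sharp}$. There is a spectral sequence from the Khovanov homology of the mirror of $K$ to $I^{\sharp}(K)$ \cite[Theorem 8.2]{KM2}. For alternating knots it collapses over $\Z$ \cite[Theorem B.2]{LY}. In particular, $\FIb_{*}$ has rank $4$ for the trefoil. For the unknot, both eigenspaces of $s$ have dimension $2$ \cite[section 4.1]{KM1}.

Second, a point $p\in K$, with a local orientation of $K$ at $p$, determines an operator $\delta_{p}$ of degree $2$ on $\FI_{*}(Y,K;\Q)$. These operators commute with each other and with $a_{2}$. The operator $\delta_{p}$ is unchanged when the oriented point slides along $K$, and it changes sign when the orientation is reversed. It commutes with the map induced by a link cobordism that is a product near $p$. We also have
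\begin{equation}\label{eq:quadratic}
      \delta_{p}^{2}+a_{2}=2 .
\end{equation}
See \cite[section 2.3]{KM3}, with $\tau=1$, and also \cite{K1,Xie}. The constant in \eqref{eq:quadratic} is the contribution of bubbles at $p$. It is local, and does not depend on the bundle elsewhere.

Third, let $K_{2}$, $K_{1}$, $K_{0}$ be links that agree outside a ball. Suppose that inside the ball $K_{2}$ has a crossing and $K_{1}$, $K_{0}$ are its two smoothings. Then there is an exact triangle
\begin{equation}\label{eq:triangle}
  \cdots\to \FI_{*}(Y,K_{2})\to\FI_{*}(Y,K_{1})\to\FI_{*}(Y,K_{0})\to\cdots
\end{equation}
whose maps are induced by cobordisms that are products outside the ball. This is the skein triangle of \cite[section 6]{KM2}, for $Y\#T^{3}$ with the bundle determined by $\delta$.

\subsection{Crossing changes}

For $\lambda\in\C$, let $V_{\lambda}(K)$ be the $\lambda$-eigenspace of $a_{2}$ on $\FI_{*}(Y,K;\C)$.

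\begin{proposition}\label{prop:lee}
Suppose $\lambda\ne2$. Then the dimension of $V_{\lambda}(K)$ is unchanged by a crossing change. If $K$ is non-empty, adding a split unknot doubles this dimension.
\end{proposition}

\begin{proof}
Let $q_{1},\dots,q_{4}$ be the points where the links in \eqref{eq:triangle} meet the boundary of the ball, in cyclic order. Orient each of them to point out of the ball, and write $\delta_{i}$ for $\delta_{q_{i}}$.

Choose a square root $\mu$ of $2-\lambda$. By \eqref{eq:quadratic}, each $\delta_{i}$ satisfies $\delta_{i}^{2}=\mu^{2}\ne0$ on $V_{\lambda}$. So for each of the three links we have a decomposition
\[
     V_{\lambda}=\bigoplus_{\epsilon\in\{\pm1\}^{4}}V_{\lambda,\epsilon},
\]
where $\delta_{i}$ acts on $V_{\lambda,\epsilon}$ as $\epsilon_{i}\mu$. The maps in \eqref{eq:triangle} commute with $a_{2}$ and the $\delta_{i}$, so there is an exact triangle for each $\epsilon$.

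If an arc in the ball joins $q_{i}$ to $q_{j}$, then $\delta_{i}=-\delta_{j}$. Call $\epsilon$ \emph{compatible} with a tangle if the two ends of each arc have opposite signs. Then $V_{\lambda,\epsilon}$ vanishes unless $\epsilon$ is compatible. The three tangles realize the three ways of pairing four points. A vector $\epsilon$ with two entries of each sign is compatible with exactly two of these pairings, and any other $\epsilon$ is compatible with none. So in each triangle at least one term vanishes, and the other two are isomorphic.

Let $K_{2}'$ be obtained from $K_{2}$ by changing the crossing. It pairs the four points in the same way, and it belongs to a triangle with the same two smoothings. If $\epsilon$ is not compatible with the crossing, then $V_{\lambda,\epsilon}$ vanishes for both $K_{2}$ and $K_{2}'$. If it is compatible, it is compatible with exactly one smoothing $K_{j}$, and
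\[
    V_{\lambda,\epsilon}(K_{2})\cong V_{\lambda,\epsilon}(K_{j})\cong V_{\lambda,\epsilon}(K_{2}') .
\]
Summing over $\epsilon$ proves the first assertion.

For the second, let $K_{2}$ be $K$ with a small kink, so that $q_{1}$ and $q_{2}$ are joined by a short arc outside the ball. Two of the three links are isotopic to $K$, and the third is the split union $K\amalg U$ with an unknot. Only vectors with $\epsilon_{1}=-\epsilon_{2}$ contribute. If such a vector is compatible with any of the tangles, it is compatible with the tangle in $K\amalg U$ and with exactly one of the other two. Hence $V_{\lambda}(K\amalg U)\cong V_{\lambda}(K)\oplus V_{\lambda}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The $(+1)$-eigenspace of $s$ is $V_{c}$. It has dimension $2$ for the unknot and $4$ for the trefoil. Proposition~\ref{prop:lee} therefore forces $c=2$. The $(-1)$-eigenspace is then $V_{-2}$, to which the proposition applies. This gives the first statement. In $S^{3}$, crossing changes turn $K$ into the unlink of $m$ components. Since $V_{-2}$ has dimension $2$ for the unknot, it has dimension $2^{m}$ for this unlink.
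\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:never}]
For the unknot, both groups are $\Z^{4}$. Conversely, if the two groups are isomorphic, then Theorem~\ref{thm:two} and the spectral sequence give
\[
   2\dim\Kh(K;\Q)=\dim I^{\sharp}(K;\Q)+2\le\dim\Kh(K;\Q)+2 .
\]
Thus $\dim\Kh(K;\Q)\le2$.

There is a graded complex of free $\Q[x]$-modules whose reductions modulo $x$ and modulo $x^{2}$ compute the reduced homology $\Khr(K;\Q)$ and the unreduced homology $\Kh(K;\Q)$, respectively \cite{Khovanov}. Decompose it into elementary summands. A summand $\Q[x]\xrightarrow{x^{k}}\Q[x]$ with $k\ge1$ contributes $2$ to the first dimension and at least $2$ to the second. A summand $\Q[x]$ contributes $1$ and $2$, and there is at least one of these because $\Khr$ has Euler characteristic $1$. It follows that $\dim\Khr(K;\Q)=1$. By \cite{KM2}, the knot is trivial.
\end{proof}

\subsection{Integer coefficients}

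\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Let $d=2r+1$ be the determinant of $K$. The Khovanov homology of $K$, and of its mirror, is $\Z^{d+1}\oplus(\Z/2)^{r}$ \cite{Lee,Shumakovitch}. Since the spectral sequence collapses, $I^{\sharp}(K)$ has rank $d+1$, and its torsion subgroup has order at most $2^{r}$.

The reduced group $I^{\natural}(K)$ is $\Z^{d}$ \cite[Corollary 1.6]{KM2}. There is an exact triangle
\[
   \cdots\to I^{\natural}(K)\xrightarrow{\ \theta\ }I^{\natural}(K)\to I^{\sharp}(K)\to\cdots
\]
in which $\theta$ vanishes modulo $2$; see \cite[section 1.1]{BLY} and the references there. So $I^{\sharp}(K)\cong\ker\theta\oplus\operatorname{coker}\theta$. Comparing ranks shows that $\theta$ has rank $r$. Its $r$ elementary divisors are all even, and their product is at most $2^{r}$, so they are all equal to $2$. Thus $I^{\sharp}(K)\cong\Z^{d+1}\oplus(\Z/2)^{r}$, and \eqref{eq:excision} completes the proof.
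\end{proof}

\section{Higher rank}

From now on, $N\ge3$ and $K$ is a two-bridge knot of determinant $d>1$. Coefficients are rational, and we work in the quotient of the configuration space by $s$. The hypothesis on $N$ enters through the inequality
\[
       1/N<1/2 .
\]
By (iv), it excludes bubbling from every moduli space of action at most $1/N$.

\subsection{The critical set}

The critical set is one copy of $R=R_{N}(K)$. The quotient of the knot group by the square of the meridian is the dihedral group of order $2d$, generated by two meridians $m_{1}$ and $m_{2}$. A point of $R$ is therefore a pair of lines in $\C^{N}$ making an angle $\pi j/d$, with $0\le j\le(d-1)/2$.

The value $j=0$ gives $\CP^{N-1}$. Each other value gives a copy of
\[
      O=U(N)/\bigl(U(1)\times U(N-2)\bigr),
\]
the unit tangent bundle of $\CP^{N-1}$. Here $U(1)$ acts by scalars on the plane spanned by the two lines. All the components are simply connected. A finite group has no first cohomology with real coefficients, so the criterion of \cite[section 3.3]{KM1} shows that the Chern--Simons functional is Morse--Bott along $R$.

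Fix one non-abelian component $O$. Let $Z$ be the exterior of $K$ in $S^{3}$, with the ball used for the connected sum removed. Represent $m_{1}$ and $m_{2}$ by loops in $Z$ based at a point $y$. For a connection in $O$, the pair of holonomies lies in a fixed conjugation orbit in $\SU(N)^{2}$. Choose an invariant tubular neighborhood of this orbit that misses the orbits of the other components. Let $\cU$ be the set of configurations with trivial stabilizer whose pair of holonomies lies in that neighborhood.

\subsection{A relation in cohomology}

\begin{lemma}\label{lem:relation}
There is a class $\xi\in H^{2}(\cU)$ such that
\begin{equation}\label{eq:relation}
      \sum_{j=2}^{N}(-1)^{j}\,j\,a_{j}\,\xi^{N-j}=0\qquad\text{in }H^{2N}(\cU),
\end{equation}
and such that the restriction of $\xi^{N-2}$ to $O$ is non-zero.
\end{lemma}

\begin{proof}
The tubular neighborhood retracts equivariantly onto the orbit. Over $\cU$, the structure group of $\mathbb{E}_{y}$ therefore reduces to the image of $U(1)\times U(N-2)$ in $\PU(N)$. Two of the rational Chern roots of $\mathbb{E}_{y}\otimes(\det\mathbb{E}_{y})^{-1/N}$ are then equal to a single class $\xi\in H^{2}(\cU)$. In other words, $(z-\xi)^{2}$ divides
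\[
      P(z)=z^{N}+\sum_{j=2}^{N}(-1)^{j}a_{j}z^{N-j}.
\]
The left-hand side of \eqref{eq:relation} is $NP(\xi)-\xi P'(\xi)$, which is zero.

Over $O$, the bundle $\mathbb{E}_{y}$ is trivialized by the irreducible flat connection on $T^{3}$. So $\xi$ is, up to sign, the pull-back of the hyperplane class under the map $O\to\CP^{N-1}$ that records the first line. The fiber of this map is $S^{2N-3}$, and the Gysin sequence shows that $\xi^{N-2}\neq0$.
\end{proof}

\subsection{Trajectories of small action}

Form the connected sum $S^{3}\#T^{3}$ using a neck $[0,L]\times S^{2}$.

\begin{lemma}\label{lem:small}
Suppose $L$ is sufficiently large. Consider a possibly broken trajectory of the unperturbed functional that begins and ends on $O$ and has total action at most $1/N$. Then it stays in $\cU$, all of its breaking points lie on $O$, and each of its pieces has action $0$ or $1/N$.

The same holds, with the same $L$, if the metric on the cylinder is altered arbitrarily in a compact subset of $\R\times(T^{3}\setminus\mathrm{ball})$.
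\end{lemma}

\begin{proof}
Let $A$ be one of the pieces. Its curvature is bounded in $L^{2}$ independently of $L$. So there is a slab $\R\times[z,z+1]\times S^{2}$ on which $\int|F_{A}|^{2}=O(1/L)$.

Apply Uhlenbeck's gauge-fixing theorem on overlapping blocks of unit length in this slab. The blocks are simply connected. The transition functions are close to constants, and the constants can be absorbed one after another. This gives a trivialization on the slab in which the connection form has $L^{2}_{1}$ norm $O(L^{-1/2})$.

Cut off the connection form and cap the two sides with balls. The result is a connection $A_{S}$ on $\R\times(S^{3},K)$ and a connection $A_{T}$ on $\R\times T^{3}$. Both have flat limits, and both have $\int|F^{+}|^{2}=O(1/L)$. Their actions $\kappa_{S}$ and $\kappa_{T}$ satisfy
\[
    \kappa(A)=\kappa_{S}+\kappa_{T}+O(1/L),\qquad
    \kappa_{S}\ge-O(1/L),\qquad \kappa_{T}\ge-O(1/L).
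\]
All three actions lie in a discrete subgroup of $\R$, or in finitely many of its cosets, determined by the Chern--Simons invariants and independent of $L$. For large $L$ we therefore have $\kappa(A)=\kappa_{S}+\kappa_{T}$ exactly, with both terms non-negative.

The whole trajectory returns to $O$. By (ii), the sum of the numbers $\kappa_{S}$ over its pieces lies in $\frac12\Z$. This sum is at most $1/N$, so every $\kappa_{S}$ is zero.

It follows that the entire curvature of $A_{S}$ has $L^{2}$ norm $O(L^{-1/2})$. By compactness, at each time the restriction of $A$ to the $S^{3}$ summand is close to a flat connection. There are finitely many such flat connections up to gauge equivalence, so by continuity the nearby one is always the one belonging to $O$. This proves the first two assertions, and the third follows from (i). The argument made no use of the metric on the $T^{3}$ summand.
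\end{proof}

\subsection{The first differential}

Fix $L$ as in Lemma~\ref{lem:small}. Choose a small holonomy perturbation that achieves transversality and restricts to a Morse function on $R$. The generators of the Floer complex $C$ correspond to the critical points of this function. Assign to each perturbed trajectory the action of its homotopy class, computed with the unperturbed functional. Then
\[
       \partial=\partial_{0}+\partial_{+},
\]
where $\partial_{0}$ is the Morse differential of $R$, and $\partial_{+}$ counts trajectories of positive action. Since no bubbles can occur, the conclusions of Lemma~\ref{lem:small} hold for chains of perturbed trajectories once the perturbation is small enough.

Let $C(O)$ be the Morse complex of $O$, and let $\partial_{1}:C(O)\to C(O)$ count the trajectories of action $1/N$. By (iii), this map raises the Morse index by $3$. Lemma~\ref{lem:small} shows that
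\[
    C'=C(O)\oplus C(O),\qquad
    \partial'(u,v)=(\partial_{0}u,\ \partial_{1}u+\partial_{0}v)
\]
is a complex. We regard the first summand as having action $0$ and the second as having action $1/N$. All the trajectories between generators of $C'$, and all their limits, lie in $\cU$. So the ring $H^{*}(\cU)$ acts on $H_{*}(C')$ by cap product, and on each summand the action-zero part is the ordinary cap product on $O$. Write $\sigma$ for the chain map $\sigma(u,v)=(0,u)$.

\begin{lemma}\label{lem:local}
On $H_{*}(C')$ we have $a_{2}=\pm c\,\sigma$, and $a_{j}=0$ for $j\ge3$.
\end{lemma}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:point} for the class $a_{j}$, retaining only the solutions from $O$ to $O$ of action at most $1/N$. By the last part of Lemma~\ref{lem:small}, these solutions can break only along $O$, for every length of the neck around $D$. So the chain homotopy that comes from stretching this neck is defined on $C'$.

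In the limit, $D$ contributes through $M_{k}$ with $4k=2j$, and the bound on the action requires $k\le1$. There is therefore no contribution if $j\ge3$.

If $j=2$, then $D$ contributes $c\,\alpha_{1}$ and uses up all of the available action. As before, the remaining count is, up to sign, the action-zero part of the map $s$. In the quotient by $s$, this induces the identity on $H_{*}(O)$, and it carries the first summand of $C'$ to the second.
\end{proof}

\begin{proposition}\label{prop:first}
The map $H_{2N-4}(O)\to H_{2N-1}(O)$ induced by $\partial_{1}$ is non-zero.
\end{proposition}

\begin{proof}
Using Lemma~\ref{lem:relation}, choose $u\in H_{2N-4}(O)$ with $\langle\xi^{N-2},u\rangle=1$. Suppose that $\partial_{1}u=0$. Then $u$ lifts to a class $\tilde u\in H_{*}(C')$. Apply the relation \eqref{eq:relation} to $\tilde u$. By Lemma~\ref{lem:local}, only the term with $j=2$ survives, and we obtain
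\[
      0=\pm2c\,\sigma\bigl(\xi^{N-2}\cap\tilde u\bigr)=\pm2c\,\bigl(0,[\mathrm{point}]\bigr).
\]
The class $(0,[\mathrm{point}])$ is non-zero in $H_{*}(C')$, because $\partial_{1}$ raises degree. Also $c\ne0$ by Lemma~\ref{lem:c}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Choose a contraction of $(C,\partial_{0})$ onto $H_{*}(R)$, one component of $R$ at a time, with inclusion $i$, projection $p$ and homotopy $h$. By the homological perturbation lemma, with a suitable sign for $h$, the group $\FIb^{N}_{*}(K;\Q)$ is the homology of $H_{*}(R)$ with the differential
\[
      \mathcal{D}=\sum_{k\ge0}p\,\partial_{+}(h\,\partial_{+})^{k}\,i .
\]
The sum is finite. Indeed, by (iii) the total action of any term between two given generators is fixed, while each factor $\partial_{+}$ uses a definite amount of it.

Consider the component of $\mathcal{D}$ from $H_{2N-4}(O)$ to $H_{2N-1}(O)$. By (iii), it is a sum over chains of trajectories from $O$ to $O$ of total action $1/N$. Lemma~\ref{lem:small} says that such a chain has only one piece of positive action. This component is therefore $p\,\partial_{1}i$, which is non-zero by Proposition~\ref{prop:first}. Hence $\mathcal{D}\ne0$, and the dimension of its homology is at most $\dim H_{*}(R)-2$.
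\end{proof}

\begin{remark}
When $N=2$, a bubble on the knot has action $1/2=1/N$, and the classical relation $\delta_{p}^{2}+a_{2}=0$ acquires the constant term seen in \eqref{eq:quadratic}. This term cancels $a_{2}=2s$ on the invariant part and doubles it on the anti-invariant part. That accounts for the contrast between Proposition~\ref{prop:alt} and Theorem~\ref{thm:two}.
\end{remark}

\end{document}
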